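\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\def\keywords{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P_{\delta_0}}
\newcommand{\EE}{\mathbb E_{\delta_0}}
\newcommand{\NN}{\mathbb N_0}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{A Harnack inequality and the boundary exponent of the total local time
of $(1+\beta)$-stable super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
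\maketitle
\keywords{{\bf AMS 2020 subject classification:} 60J68; 60J55; 60G17}
\keywords{{\bf Key words and phrases:} superprocess; stable branching; local time;
exponential martingale; Harnack inequality}

\begin{abstract}
Hong, Yang and Zhang recently showed that the total local time of one-dimensional
super-Brownian motion with $(1+\beta)$-stable branching is positive exactly on a
bounded open interval, and has pointwise H\"older exponent $1+2/\beta$ at the two ends
of that interval. We give a short proof of their theorem, both for the process started
from $\delta_0$ and under the canonical measure. All the estimates come from inserting
three explicit functions into the exponential martingale of the process. One of them
gives a pathwise Harnack inequality, which produces the exponent without any iteration.
\end{abstract}

\section{Introduction}

A superprocess describes a large population of small particles that move and branch
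independently. Its local time records how much time the population spends at each site.
This paper is about the way the local time falls to zero at the edge of the visited
region, when the motion is linear Brownian motion and the branching is
$(1+\beta)$-stable. Throughout, we fix $0<\beta<1$ and put
\[
 p=1+\frac2\beta .
\]

Write $M_F$ for the finite measures on $\R$ with the weak topology, and $\mu(\phi)$ for
$\int\phi\,\dd\mu$. The process $X=(X_t,t\ge0)$ is the c\`adl\`ag $M_F$-valued Markov
process such that, for bounded continuous $\phi\ge0$,
\begin{equation}\label{Laplace}
 \mathbb E_{\mu}\big[e^{-X_t(\phi)}\big]=e^{-\mu(v_t)},\qquad\text{where}\quad
 \partial_tv_t=\tfrac12v_t''-v_t^{1+\beta},\quad v_0=\phi .
\end{equation}
We take $X_0=\delta_0$. The lifetime $\zeta=\sup\{t:X_t\ne0\}$ is almost surely finite.
Fleischmann \cite{Fl88} showed that the occupation measures have densities,
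\[
 \int_0^tX_s(\phi)\,\dd s=\int_\R\phi(x)L_t^x\,\dd x ,
\]
and by Mytnik and Perkins \cite[Theorem 1.3(a)]{MP03} the densities can be chosen so that
$(t,x)\mapsto L^x_t$ is continuous on $[0,\infty)\times\R$. The \emph{total local time}
$L^x=L^x_\zeta$ is thus a nonnegative, continuous and integrable function of $x$. We also
consider it under the canonical measure $\NN$, which describes the descendants of a single
ancestor at the origin (see Section \ref{sec:mart}).

For quadratic branching, that is $\beta=1$, Mytnik and Perkins \cite[Theorem 1.7]{MP19}
proved that $\{x:L^x>0\}$ is an interval. Hong \cite{Ho19} then confirmed their conjecture
that the exponent at its endpoints is $3$, by adapting a bootstrap from \cite{MPS06}.
Le Gall and Perkins \cite{LP23} later found a stochastic differential equation for $L^x$
in that case. For $0<\beta<1$, Chen and Hong \cite{CH25} studied the differentiability of
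the local time, and Hong, Yang and Zhang \cite{HYZ26} determined its boundary behavior.
Their proof follows the plan of \cite{MP19,Ho19}. Positivity and the lower bound come from
exit measures, the special Markov property and a branching process indexed by space. The
upper bound comes from Tanaka formulas for $L$ and its derivative, a stable time change,
and an iteration started from an a priori H\"older estimate. A Feynman--Kac argument gives
$L^0>0$ under $\NN$.

The proof below needs none of these tools. We use the classical exponential martingale of
$X$, in the form
\[
 \EE\Big[\exp\Big\{-\int_\R L^z\,\big(u^{1+\beta}-\tfrac12u''\big)(\dd z)\Big\}\Big]
 \le e^{-u(0)} .
\]
Usually one prescribes a nonnegative source $u^{1+\beta}-\frac12u''$ and solves for $u$.
We choose $u$ and read off the source, which is allowed to change sign. A power function
gives the law of $L^x$. The same function plus a ramp shows that $L$ is unlikely to recover
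once it has become small. A difference of two exponentials gives a Harnack inequality:
almost surely, for every $\gamma<p$, on every compact set and for all large $n$,
\begin{equation}\label{introHarnack}
 L^x\le2L^y+2^{-\gamma n}\qquad\text{whenever }|x-y|\le2^{-n}.
\end{equation}
Taking for $y$ a zero of $L$ gives the upper bound at once. Positivity and the lower bound
each take one further union bound.

Here are the statements. All four theorems are due to Hong, Yang and Zhang \cite{HYZ26}.

\begin{theorem}\label{thm:interval}
$\PP$-almost surely, $\{x\in\R:L^x>0\}$ is an open interval $(\sL,\sR)$ with
$-\infty<\sL<0<\sR<\infty$.
\end{theorem}

\begin{definition}
A function $f$ is \emph{pointwise $\gamma$-H\"older} at $x$ if
$|f(y)-f(x)|=O(|y-x|^\gamma)$ as $y\to x$. The supremum of all such $\gamma>0$ is
denoted by $h_f(x)$.
\end{definition}

\begin{theorem}\label{thm:upper}
Let $0<\gamma<p$. Then $\PP$-almost surely $L$ is pointwise $\gamma$-H\"older at $\sL$
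and at $\sR$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\gamma>p$. Then $\PP$-almost surely $L$ is pointwise $\gamma$-H\"older neither at
$\sL$ nor at $\sR$.
\end{theorem}

The H\"older condition becomes stronger as $\gamma$ increases. So a single null set serves
for all $\gamma$, and these two theorems amount to $h_L(\sL)=h_L(\sR)=1+2/\beta$ almost
surely.

\begin{theorem}\label{thm:canonical}
$\NN$-almost everywhere, $\{x\in\R:L^x>0\}=(\sL,\sR)$ with $-\infty<\sL<0<\sR<\infty$, and
\[
 h_L(\sL)=h_L(\sR)=1+\frac2\beta .
\]
\end{theorem}

Several ingredients are borrowed. Computing total occupation times from stationary
solutions goes back to Iscoe \cite{Is86}. The formula \eqref{onepoint} is in \cite{HYZ26},
and for $\beta=1$ the bound \eqref{smallone} is \cite[Theorem 1.3(a)]{MP19}; both are
proved again here. Combining such a bound with an improved modulus of continuity at the
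zeros of $L$ is suggested in the introduction of \cite{MP19}. Our exponentials are the
resolvent kernels that appear in the Tanaka formula of \cite{MX04}. Passing to logarithms
to prove a Harnack inequality is a classical device \cite{Mo61}, and the chaining is
Kolmogorov's. The transfer to $\NN$ by isolating one cluster is that of \cite{Ho19,HYZ26}.
What we believe to be new are the two-point inequalities \eqref{twopoint} and
\eqref{pair}, the Harnack inequality \eqref{introHarnack}, and the proof built on them.

Section \ref{sec:prelim} contains all the estimates. Theorems \ref{thm:interval},
\ref{thm:upper}, \ref{thm:lower} and \ref{thm:canonical} are deduced from them in Sections
\ref{sec:interval}, \ref{sec:upper}, \ref{sec:lower} and \ref{sec:canonical} respectively.
Since $\PP$ and $\NN$ are invariant under $x\mapsto-x$, we only treat the right endpoint.
We write $D_n=2^{-n}\mathbb Z$. Constants $C$ may change from line to line, and depend only
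on $\beta$ and on their subscripts.

\section{Preliminaries}\label{sec:prelim}

Apart from the facts used above to define $L$, we quote only the two standard properties
of $X$ labelled (A) and (B) below.

\subsection{Canonical measure and exponential martingales}\label{sec:mart}

\noindent\textbf{(A)} \cite[Theorem 4.2.1]{DL02}. If $(X^i)_{i\in I}$ are the atoms, called
clusters, of a Poisson point process with intensity $\NN$, then $X_t=\sum_iX^i_t$, $t>0$,
has law $\PP$. Here $\NN(\zeta>\eps)<\infty$ for every $\eps>0$, and both $\zeta$ and
$\int_0^\infty X_t(1)\,\dd t$ lie in $(0,\infty)$, $\NN$-a.e.

\medskip
In particular, if $A\subset B$ and $\NN(B)<\infty$, then
\begin{equation}\label{onecluster}
 \PP(\text{exactly one cluster lies in $B$, and it lies in $A$})=e^{-\NN(B)}\,\NN(A).
\end{equation}
The next fact is part of the setting of \cite{HYZ26}. It is needed only in Section
\ref{sec:canonical}, and we include a proof for completeness.

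\begin{lemma}\label{lem:clusters}
$\NN$-almost every cluster has a jointly continuous local time. Almost surely,
$L^x=\sum_iL^x(X^i)$ for all $x$.
\end{lemma}

\begin{proof}
Let $B=\{\zeta>\eps\}$ and let $X'$ be the sum of the clusters outside $B$. The event that
no cluster lies in $B$ has positive probability and is independent of $X'$, and on it
$X'=X$. So $X'$ almost surely has a jointly continuous local time, and hence so does
$X-X'$. By \eqref{onecluster}, the same is true of $\NN$-almost every cluster in $B$.
As $\eps$ is arbitrary, the first claim follows. Next,
\[
 L^x-L^x_\eps=\sum_i\big(L^x(X^i)-L^x_\eps(X^i)\big)\qquad\text{for all }x,
\]
because only finitely many clusters contribute, so that both sides are continuous densities
of the same measure. Let $\eps\downarrow0$ and use monotone convergence.
\end{proof}

\noindent\textbf{(B)} \cite[Section 6.1]{Da93}, \cite{ER91}. Let $u\in C_b^\infty(\R)$ with
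$\inf u>0$, and let $f=u^{1+\beta}-\frac12u''$, which need not have a constant sign. Then
\begin{equation}\label{Z}
 Z_t=\exp\Big\{-X_t(u)-\int_0^tX_s(f)\,\dd s\Big\}
 \quad\text{is a local martingale.}
\end{equation}
This is the differential form of \eqref{Laplace}. Differentiating at $t=0$ shows that the
generator of $X$ maps $e^{-\mu(u)}$ to $\mu(f)e^{-\mu(u)}$. Hence
$e^{-X_t(u)}-\int_0^tX_s(f)e^{-X_s(u)}\dd s$ is a martingale, and \eqref{Z} follows by
integration by parts.

\medskip
We need to allow corners in $u$. Call $u:\R\to[0,\infty)$ \emph{admissible} if it is bounded
and continuous and, outside a finite set $S$, is $C^2$ with bounded first and second
derivatives. Its \emph{source} is the distribution $u^{1+\beta}-\frac12u''$, that is,
\[
 \mu_u(\dd z)=\big(u^{1+\beta}-\tfrac12u''\big)(z)\,\mathbf 1_{\{z\notin S\}}\,\dd z
 +\frac12\sum_{w\in S}\big(u'(w-)-u'(w+)\big)\,\delta_w(\dd z).
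\]
Since $L$ is integrable, $\mu_u(L)=\int L^z\mu_u(\dd z)$ is well defined and finite.

\begin{lemma}\label{lem:main}
If $u$ is admissible, then $\EE\big[e^{-\mu_u(L)}\big]\le e^{-u(0)}$. Equality holds if
$\mu_u\ge0$.
\end{lemma}

\begin{proof}
Let $\ell>0$ be a Lipschitz constant of $u$. For $0<\eps<1$, let $\rho_\eps$ be a smooth even
probability density supported in $[-\eps,\eps]$, and put
$u_\eps=u*\rho_\eps+2\ell\eps$. Then $u(w)\le u_\eps(z)\le u(w)+4\ell\eps$ whenever
$|w-z|\le\eps$. Therefore
\[
 f_\eps:=u_\eps^{1+\beta}-\tfrac12u_\eps''=\mu_u*\rho_\eps+r_\eps,
 \qquad\text{where}\quad
 0\le r_\eps:=u_\eps^{1+\beta}-u^{1+\beta}*\rho_\eps\le C_u\,\eps .
\]
As $\eps\downarrow0$, $L*\rho_\eps\to L$ both pointwise and in $L^1(\R)$. So
$\int f_\eps(z)L^z\dd z\to\mu_u(L)$ almost surely.

The process $Z$ of \eqref{Z} associated with $u_\eps$ is a nonnegative local martingale,
hence a supermartingale. It starts at $e^{-u_\eps(0)}$ and equals
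$\exp\{-\int f_\eps(z)L^z\dd z\}$ for $t>\zeta$. Fatou's lemma, first as $t\to\infty$ and
then as $\eps\downarrow0$, gives the inequality. If $\mu_u\ge0$, then $f_\eps\ge0$. In that
case $Z$ is a martingale bounded by $1$, and bounded convergence gives equality.
\end{proof}

\subsection{One-point and two-point Laplace transforms}

With $c_1=\beta/\sqrt{\beta+2}$ and $c_2=(2/\sqrt{\beta+2})^{1/p}$, define
\begin{equation}\label{V}
 V^\lambda(x)=\big(c_1|x|+c_2\lambda^{-1/p}\big)^{-2/\beta},\qquad x\in\R,\ \lambda>0 .
\end{equation}

\begin{lemma}\label{lem:Laplace}
For all $\lambda,\theta>0$,
\begin{align}
 \EE\big[e^{-\lambda L^x}\big]&=e^{-V^\lambda(x)},&&x\in\R,\label{onepoint}\\
 \EE\big[e^{-\lambda L^x-\theta L^y}\big]&\ge e^{-V^{\lambda+\theta}(x)},&&0\le x\le y.
 \label{twopoint}
\end{align}
\end{lemma}

\begin{proof}
The constants satisfy $2c_1/\beta=c_2^p$ and $pc_1c_2^p=2$. Hence, for $z>0$,
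\[
 (V^\lambda)'(z)=-c_2^p\big(c_1z+c_2\lambda^{-1/p}\big)^{-p},\qquad
 (V^\lambda)''(z)=2V^\lambda(z)^{1+\beta},
\]
and $(V^\lambda)'(0\pm)=\mp\lambda$. So $V^\lambda(\cdot-x)$ is admissible with source
$\lambda\delta_x$, and Lemma \ref{lem:main} gives \eqref{onepoint}. Now take
\[
 u(z)=V^{\lambda+\theta}(z-x)+2\theta\big[(z-x)^+-(z-y)^+\big].
\]
The added ramp is bounded and nonnegative, so it can only increase $u^{1+\beta}$. It
contributes $\theta\delta_y-\theta\delta_x$ to $-\frac12u''$. Thus
$\mu_u\ge\lambda\delta_x+\theta\delta_y\ge0$, and Lemma \ref{lem:main} gives
\[
 \EE\big[e^{-\lambda L^x-\theta L^y}\big]\ge\EE\big[e^{-\mu_u(L)}\big]=e^{-u(0)} .
\]
Since $x\ge0$, the ramp vanishes at the origin, and $u(0)=V^{\lambda+\theta}(x)$.
\end{proof}

\begin{corollary}\label{cor:small}
For $0<x\le y$ and $\eps,b>0$,
\begin{align}
 \PP(L^x\le\eps,\ L^y\ge b)&\le Cx^{-p}\,\eps^{1+1/p}/b,\label{smalltwo}\\
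 \PP(0<L^x\le\eps)&\le Cx^{-p}\,\eps^{1/p}.\label{smallone}
\end{align}
\end{corollary}

\begin{proof}
By \eqref{V}, $0\le\partial_\lambda V^\lambda(x)\le Cx^{-p}\lambda^{-1-1/p}$. Subtracting
\eqref{twopoint} from \eqref{onepoint}, we get
\[
 \EE\big[e^{-\lambda L^x}(1-e^{-\theta L^y})\big]
 \le V^{\lambda+\theta}(x)-V^\lambda(x)
 \le Cx^{-p}\int_\lambda^{\lambda+\theta}r^{-1-1/p}\,\dd r .
\]
Take $\lambda=1/\eps$ and use Markov's inequality. The choice $\theta=1/b$ gives
\eqref{smalltwo}. Taking $y=x$ and letting $\theta\to\infty$ gives \eqref{smallone}.
\end{proof}

\subsection{A spatial Harnack inequality}

We first compare the values of $L$ at two fixed points.

\begin{lemma}\label{lem:pair}
For all $x\neq y$ and all $a,t>0$,
\begin{equation}\label{pair}
 \PP\Big(L^x>e^{|x-y|/a}\big(L^y+2^{1/\beta}a^p\,t\big)\Big)\le e^{-t}.
\end{equation}
\end{lemma}

\begin{proof}
Put $s=(2a^2)^{-1/\beta}$ and $q=e^{-|x-y|/a}$, and let
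\[
 u(z)=s\big(e^{-|z-y|/a}-q\,e^{-|z-x|/a}\big).
\]
The triangle inequality gives $0\le u\le s$, so $u$ is admissible. Away from $x$ and $y$,
\[
 \tfrac12u''=\frac{u}{2a^2}=s^\beta u\ge u^{1+\beta}.
\]
Adding the contributions of the two corners, we find
$\mu_u\le\frac sa(\delta_y-q\delta_x)$. By Lemma \ref{lem:main},
\[
 \EE\Big[\exp\Big\{\frac sa\big(qL^x-L^y\big)\Big\}\Big]\le e^{-u(0)}\le1 .
\]
Since $a/s=2^{1/\beta}a^p$, Markov's inequality gives \eqref{pair}.
\end{proof}

Chaining turns this into an estimate for all nearby pairs of points at once.

\begin{theorem}\label{thm:Harnack}
Let $0<\gamma<p$. Then $\PP$-almost surely, for every integer $K\ge1$ there is
$n_0<\infty$ such that
\[
 L^x\le2L^y+2^{-\gamma n}
 \qquad\text{for all }n\ge n_0\text{ and }x,y\in[-K,K]\text{ with }|x-y|\le2^{-n}.
\]
\end{theorem}

\begin{proof}
Fix $K$ and $\eta\in(\gamma/p,1)$. Apply \eqref{pair} with $a=2^{-\eta m}$ and $t=m$ to the
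$4K2^m$ ordered pairs of neighbors in $D_m\cap[-K,K]$. Since $\sum_m2^me^{-m}<\infty$, the
Borel--Cantelli lemma shows that almost surely, for all large $m$ and all such pairs,
\[
 L^x\le e^{\eps_m}(L^y+b_m),\qquad\text{where}\quad
 \eps_m=2^{-(1-\eta)m},\quad b_m=2^{1/\beta}m\,2^{-\eta pm}.
\]
Put $g_n(x)=\log(L^x+2^{-\gamma n})$. For the same pairs and every $n$,
\[
 L^x+2^{-\gamma n}\le e^{\eps_m}\big(L^y+2^{-\gamma n}\big)\big(1+2^{\gamma n}b_m\big),
 \qquad\text{so}\qquad
 |g_n(x)-g_n(y)|\le\eps_m+2^{\gamma n}b_m .
\]
Now let $n$ be large, and let $x,y\in[-K,K]$ be arbitrary with $|x-y|\le2^{-n}$. Write
$x_m=2^{-m}\lfloor2^mx\rfloor$ and $y_m=2^{-m}\lfloor2^my\rfloor$. The points $x_n,y_n$ are
equal or neighbors in $D_n$. The points $x_{m-1},x_m$ are equal or neighbors in $D_m$, and so
are $y_{m-1},y_m$. As $g_n$ is continuous,
\[
 |g_n(x)-g_n(y)|\le2\sum_{m\ge n}\big(\eps_m+2^{\gamma n}b_m\big)
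 \le C_\eta\big(2^{-(1-\eta)n}+n\,2^{-(\eta p-\gamma)n}\big).
\]
For large $n$ this is at most $\log2$, and then
$L^x+2^{-\gamma n}\le2(L^y+2^{-\gamma n})$.
\end{proof}

\section{Proof of Theorem \ref{thm:interval}}\label{sec:interval}

Letting $\lambda\to\infty$ in \eqref{onepoint} gives
\begin{equation}\label{zero}
 \PP(L^0=0)=0,\qquad\PP(L^x=0)=\exp\big\{-(c_1x)^{-2/\beta}\big\}\quad\text{for }x>0.
\end{equation}
So $\sR:=\inf\{x\ge0:L^x=0\}$ is almost surely positive, by continuity, and almost surely
finite, by letting $x\to\infty$. We have $L>0$ on $[0,\sR)$ and $L^{\sR}=0$. It remains to
show that $L$ vanishes on $(\sR,\infty)$.

If it does not, then by continuity there are rationals $0<b<y$ for which the event
\[
 A_{b,y}=\{b<\sR<y,\ L^y\ge b\}
\]
occurs. Fix such $b$ and $y$. Apply Theorem \ref{thm:Harnack} with $\gamma=1$ to the points
$2^{-n}\lfloor2^n\sR\rfloor$ and $\sR$. It shows that, almost surely on $A_{b,y}$, the event
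\[
 E_n=\big\{L^y\ge b,\text{ and }L^x\le2^{-n}\text{ for some }x\in D_n\cap[b,y]\big\}
\]
occurs for all large $n$. By Fatou's lemma and \eqref{smalltwo},
\[
 \PP(A_{b,y})\le\liminf_{n\to\infty}\PP(E_n)
 \le\liminf_{n\to\infty}\ y2^n\cdot Cb^{-p-1}2^{-n(1+1/p)}=0 .
\]
Hence $\{x\ge0:L^x>0\}=[0,\sR)$ almost surely. \qed

\section{Upper bound at the endpoints}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Use Theorem \ref{thm:Harnack} with $K>\sR+1$ and $y=\sR$. If
$2^{-n-1}<|x-\sR|\le2^{-n}$ and $n$ is large, then, since $L^\sR=0$,
\[
 |L^x-L^{\sR}|=L^x\le2^{-\gamma n}\le2^\gamma|x-\sR|^\gamma.\qedhere
\]
\end{proof}

\section{Lower bound at the endpoints}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $\gamma_1\in(p,\gamma)$. By \eqref{smallone}, for every integer $K\ge1$,
\[
 \PP\big(0<L^x\le2^{-\gamma_1n}\text{ for some }x\in D_n\cap[1/K,K]\big)
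 \le C_K\,2^{n(1-\gamma_1/p)},
\]
which is summable in $n$. Recall that $L>0$ on $[0,\sR)$. Hence almost surely, for every $K$
and all large $n$,
\begin{equation}\label{grid}
 L^x>2^{-\gamma_1n}\qquad\text{for all }x\in D_n\cap[1/K,K]\text{ with }x<\sR .
\end{equation}
Take $K$ with $1/K<\sR<K$, and let $x_n$ be the largest point of $D_n$ strictly below $\sR$.
Then $0<\sR-x_n\le2^{-n}$, and for large $n$
\[
 \frac{|L^{x_n}-L^\sR|}{(\sR-x_n)^\gamma}\ge2^{(\gamma-\gamma_1)n}\longrightarrow\infty.
 \qedhere
\]
\end{proof}

\begin{remark}
The argument in \cite{HYZ26} gives more than Theorem \ref{thm:lower} states, namely that
$L^z/(\sR-z)^\gamma\to\infty$ as $z\uparrow\sR$, and not only along a sequence. Our estimates
give this too. Choose $\gamma_2\in(\gamma_1,\gamma)$, and then $\xi<p$ so close to $p$ that
$\gamma_2(1+1/p-1/\xi)>\gamma_1$. Put $m=\lceil\gamma_2n/\xi\rceil\ge n$, and write
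$\lceil x\rceil_n=2^{-n}\lceil2^nx\rceil$. By \eqref{smalltwo}, the probability that
\[
 L^x\le3\cdot2^{-\gamma_2n}\quad\text{and}\quad L^{\lceil x\rceil_n}\ge2^{-\gamma_1n}
 \qquad\text{for some }x\in D_m\cap[1/K,K]
\]
is at most $C_K2^{m-\gamma_2(1+1/p)n+\gamma_1n}$. This is summable, so almost surely the
event fails for all large $n$. Let $1/K<\sR<K$, let $2^{-n}<\sR-z\le2^{1-n}$ with $n$ large,
and put $x=\lceil z\rceil_m$. Then $\lceil x\rceil_n=\lceil z\rceil_n<\sR$, so \eqref{grid}
forces $L^x>3\cdot2^{-\gamma_2n}$. On the other hand, Theorem \ref{thm:Harnack} gives
$L^x\le2L^z+2^{-\xi m}\le2L^z+2^{-\gamma_2n}$. Hence
$L^z>2^{-\gamma_2n}\ge((\sR-z)/2)^{\gamma_2}$, which proves the claim.
\end{remark}

\section{Passing to the canonical measure}\label{sec:canonical}

We first treat the origin, where \eqref{twopoint} applies directly.

\begin{lemma}\label{lem:root}
$\NN(L^0=0)=0$.
\end{lemma}

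\begin{proof}
By Lemma \ref{lem:clusters} and the exponential formula for Poisson point processes,
\eqref{onepoint} and \eqref{twopoint} with $x=0$ and $\theta=1$ become
\[
 \NN\big(1-e^{-\lambda L^0}\big)=V^\lambda(0),\qquad
 \NN\big(1-e^{-\lambda L^0-L^y}\big)\le V^{\lambda+1}(0).
\]
The second holds for $y\ge0$, and hence for all $y$ by symmetry. Subtracting, we get
\[
 \NN\big(\mathbf 1_{\{L^0=0\}}(1-e^{-L^y})\big)
 \le\NN\big(e^{-\lambda L^0}(1-e^{-L^y})\big)\le V^{\lambda+1}(0)-V^\lambda(0).
\]
Now $V^\lambda(0)=c_2^{-2/\beta}\lambda^{2/(2+\beta)}$ and $2/(2+\beta)<1$, so the right side
tends to $0$ as $\lambda\to\infty$. Thus, $\NN$-a.e.\ on $\{L^0=0\}$, the function $L$
vanishes at every rational point, and therefore everywhere. But
$\int_\R L^y\dd y=\int_0^\infty X_t(1)\,\dd t>0$ holds $\NN$-a.e., by (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
For $r>0$, let $B_r$ be the set of clusters with $L^x>0$ for some $x>r$. By Lemma
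\ref{lem:clusters}, Theorem \ref{thm:interval} and \eqref{zero},
\[
 e^{-\NN(B_r)}=\PP(\text{no cluster lies in }B_r)=\PP(L^r=0)>0,
\]
so $\NN(B_r)<\infty$. Let $A_r$ be the set of clusters in $B_r$ that lack the following
property:
\begin{equation}\label{property}
 \{x>r:L^x>0\}=(r,\sR)\text{ for some }\sR\in(r,\infty),\quad\text{and}\quad h_L(\sR)=p .
\end{equation}
When exactly one cluster lies in $B_r$, its local time agrees with that of $X$ on
$(r,\infty)$. By Theorems \ref{thm:interval}, \ref{thm:upper} and \ref{thm:lower}, it then
almost surely satisfies \eqref{property}. So $\NN(A_r)=0$ by \eqref{onecluster}.

By Lemma \ref{lem:root} and continuity, $\NN$-almost every cluster has $L^0>0$ and lies in
$B_r$ for all small rational $r>0$. It therefore satisfies \eqref{property} for all these
$r$. Hence $\{x\ge0:L^x>0\}=[0,\sR)$ with $0<\sR<\infty$, and $h_L(\sR)=p$.
\end{proof}

\end{document}
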